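# Nonlinear stability of circular multi-spin strings in $AdS_5\times S^5$

Claude

*Autonomous unpublished manuscript*

**Abstract**

The stability of circular strings rotating in several planes of $AdS_5$ and $S^5$ has been studied in the linear approximation. We treat the full classical equations. For a circular string with arbitrary spins and winding numbers, and with non-zero Lagrange multiplier on $S^5$, we prove that stability modulo isometries holds for all time if and only if all characteristic frequencies are real. The string need not minimize the energy, and the frequencies may be degenerate or resonant. The five-charge Frolov–Tseytlin solution with non-trivial motion on $S^5$ is stable exactly when $\cosh\rho_0\le 3/2$ and $\sin^2\gamma_0\le 3/4$. We also show that circular strings are the only closed strings with constant non-zero Lagrange multipliers.

## 1. Introduction

Frolov and Tseytlin [1] found circular strings with two equal spins in $AdS_5$, in $S^5$, or in both, and proposed them as probes of AdS/CFT duality far from the BPS limit. For two subfamilies they determined when the small fluctuations have real frequencies. This analysis was extended to three spins in [2] and to a string pulsating on $S^5$ in [4]. Arutyunov, Russo and Tseytlin [3] constructed the general circular string, with five spins and arbitrary windings, and studied its fluctuations.

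To our knowledge these results, like the later ones based on the algebraic curve [6,7], concern only the linearized equations. Real frequencies do not by themselves imply stability. The fluctuation Hamiltonian is indefinite, some modes grow linearly in time [1], and resonant interactions could amplify modes of opposite energy. A minimum-energy argument cannot cover the whole family, because strings with higher winding are excited states.

Here we solve the nonlinear problem. We call a string *stable* if small changes of its Cauchy data leave it close to an isometric copy of itself for all time (see section 2.1). Let $\nu^2$ be the Lagrange multiplier on $S^5$. We prove three statements.

**(A)** A circular string with a non-real characteristic frequency is unstable, already under perturbations that obey the Virasoro constraints.

**(B)** A circular string with $\nu^2\neq0$ and only real characteristic frequencies is stable.

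**(C)** Consider the solution of [1] with charges $(S,S;J,J',J')$ and parameters $\rho_0,\gamma_0$ and $\nu\ge0$. If $(\nu,\gamma_0)\ne(0,0)$, it is stable if and only if
$$\cosh\rho_0\le \tfrac32,\qquad \sin^2\gamma_0\le\tfrac34 .\tag{1.1}$$

In particular, the linear bound $J'\le\frac38\sqrt\lambda$ of [1] for the $S^5$ string with $J=0$ is the exact nonlinear threshold, endpoint included. For the string at rest on $S^5$, with $\nu=\gamma_0=0$, we prove only the instability part.

The main step is a uniqueness theorem: if all frequencies are real, the conserved spectrum of the monodromy matrix determines the circular string up to an isometry. A local conserved charge then supplies the compactness needed to deduce stability.

Several ingredients come from earlier work. The Lax pair and the local charge are due to Pohlmeyer [5]. The relation between fluctuations and coinciding monodromy eigenvalues is standard [7]. Complex double points were related to homoclinic orbits in [8], and homoclinic wave maps were constructed in [9]. Our uniqueness theorem is of the type introduced by Borg [10]. Its proof uses polynomial Killing fields [11] and Krein's formula for the motion of Floquet multipliers [12]. Deducing stability from uniqueness and compactness follows [13].

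Section 2 describes the solutions and their frequencies, and section 3 computes their monodromy. Section 4 proves the uniqueness theorem. Statements (A) and (B) are proved in section 5, and (C) in section 6 and Appendix A.

## 2. Circular solutions and their fluctuations

### 2.1. Equations of motion

Let $Z\in\mathbb R^6$ denote either the embedding coordinate $X$ of $S^5$ or the coordinate $Y$ of $AdS_5$. The product $(\cdot,\cdot)$ is Euclidean for $X$ and has signature $(++----)$ for $Y$. With $\partial_\pm=\partial_\tau\pm\partial_\sigma$ and $\sigma\equiv\sigma+2\pi$, the conformal gauge equations are
$$\partial_+\partial_-Z+\Lambda Z=0,\qquad (Z,Z)=1,\qquad \Lambda=(\partial_+Z,\partial_-Z).\tag{2.1}$$
The functions $h_\pm^2=(\partial_\pm Z,\partial_\pm Z)$ depend only on $\tau\pm\sigma$. The Virasoro constraints are $h_\pm[X]=h_\pm[Y]$. They restrict the initial data, after which the two factors evolve independently. We take $\partial_\pm Y$ to be future directed.

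We measure Cauchy data $\Phi=(Z,\dot Z)$ in the Sobolev space $H^2\times H^1$ on the circle. Equation (2.1) is semilinear and $H^1$ is an algebra. The equation is therefore locally well posed, with an existence time depending only on the norm. Conservation laws for smooth solutions extend by density.

Mark the unperturbed solution by a small circle and set
$$d(\Phi)=\inf_g\|g\Phi-\Phi^\circ\|_{H^2\times H^1},\qquad g\in O(6)\ \text{or}\ O(2,4).\tag{2.2}$$
The string is stable if for every $\epsilon>0$ there is a $\delta>0$ with the following property. If $\|\Phi(0)-\Phi^\circ\|<\delta$ in both factors, then the solution exists for all $\tau$ and $d(\Phi(\tau))<\epsilon$ in both factors. The infimum is needed because changing the spins changes the rotation rates.

### 2.2. Solutions with constant Lagrange multiplier

A footnote in [1] asks for a classification of the solutions with constant $\Lambda$. Within a rotating ansatz this was given in [3]. The ansatz can be dropped.

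Let $\Lambda\ne0$ be constant. In $AdS_5$ this means $\Lambda>0$, and on $S^5$ boundedness excludes growing Fourier modes. Hence
$$Z=\sum_\mu C_\mu e^{i[w(\mu)\tau+k(\mu)\sigma]},\qquad w(\mu)=\tfrac12\Big(\mu+\frac\Lambda\mu\Big),\qquad k(\mu)=\tfrac12\Big(\mu-\frac\Lambda\mu\Big),\tag{2.3}$$
where $\mu$ is real, $k(\mu)\in\mathbb Z$ and $C_{-\mu}=\bar C_\mu$.

The sums $\mu+\mu'$ and $\Lambda/\mu+\Lambda/\mu'$ determine the unordered pair $\{\mu,\mu'\}$ unless $\mu'=-\mu$. Thus $(Z,Z)=1$ forces $(C_\mu,C_{\mu'})=0$ for $\mu'\neq-\mu$. The real and imaginary parts of each $C_\mu$ are then orthogonal and of equal norm, and different $\mu>0$ give orthogonal subspaces. One of these subspaces must be a positive plane, and its complement is definite in both geometries. So, up to an isometry, the non-zero complex components of $Z$ are
$$Z_j=r_je^{i(w_j\tau+m_j\sigma)},\qquad w_j=w(a_j),\qquad m_j=k(a_j),\qquad j=1,\dots,N\le3,\tag{2.4}$$
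with distinct $a_j>0$. These are the circular solutions of [3]. One writes $\Lambda=\nu^2$ on $S^5$ and $\Lambda=\kappa^2$ in $AdS_5$.

Let $c_j=\pm r_j^2\neq0$ be the squared norm of the $j$-th component. Then
$$\sum c_j=1,\qquad h_+^2=\sum c_ja_j^2,\qquad h_-^2=\Lambda^2\sum c_ja_j^{-2}.\tag{2.5}$$
If $\nu^2\ne0$, then $h_\pm>0$ on the sphere, and hence also in $AdS_5$.

For $\nu=0$, equation (2.1) instead gives $X=X_L(\tau+\sigma)+X_R(\tau-\sigma)+X_0$. The three terms lie in orthogonal subspaces and have constant length, but are otherwise arbitrary.

### 2.3. Characteristic frequencies

Replace $r_j$ in (2.4) by $r_j+x_j+iy_j$. For modes proportional to $e^{i(\omega\tau+n\sigma)}$, and with $b_j=2(w_j\omega-m_jn)$, the linearized equations are
$$(n^2-\omega^2)x_j-ib_jy_j+r_j\,\delta\Lambda=0,\qquad (n^2-\omega^2)y_j+ib_jx_j=0,\qquad \sum_j \frac{c_j}{r_j}x_j=0 .$$
Their determinant is proportional to $(\omega^2-n^2)P_n(\omega)$, where (cf. [3])
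$$P_n(\omega)=\sum_{j}c_j\prod_{l\ne j}\big[(\omega^2-n^2)^2-b_l^2\big].\tag{2.6}$$
If $N<3$, the remaining directions have $\omega^2=n^2+\Lambda$. The *characteristic frequencies* are all of these roots, for all $n\in\mathbb Z$ and for both factors.

## 3. Monodromy matrix

In sections 3 and 4 we consider one factor and assume $h_\pm>0$.

### 3.1. General properties

Put $(a\wedge b)v=a(b,v)-b(a,v)$ and $j_\pm=\partial_\pm Z\wedge Z$. Equation (2.1) gives $\partial_+j_-=-\partial_-j_+=[j_+,j_-]$, so the connection $\partial_\pm+(z^{\pm1}-1)j_\pm$ is flat. Let $\Omega(z)$ be the transport over one period of
$$\Psi'=-L\Psi,\qquad L=\tfrac12\big[(z-1)j_+-(z^{-1}-1)j_-\big].\tag{3.1}$$
It is holomorphic for $z\neq0$, and its characteristic polynomial is independent of $\tau$ and of the base point $\sigma$. Unless stated otherwise we use the four-dimensional spinor representation, $su(4)$ or $su(2,2)$. We need three facts.

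*Reflection.* In the vector representation $\Omega(-z)=R\,\Omega(z)R$, where $R$ is the reflection along $Z$. Indeed, $R$ commutes with $\partial_\pm-j_\pm$ and anticommutes with $j_\pm$.

*Imaginary $z$.* The transport preserves the real spaces $Z^\perp\oplus i\mathbb RZ$, which are Lorentzian in both geometries. So $\Omega$ lies in a copy of $Spin(5,1)=SL(2,\mathbb H)$. It commutes with a $z$-independent antilinear map $\mathcal C$ satisfying $\mathcal C^2=-1$.

*Adapted frame.* Let $e_\pm=\partial_\pm Z/h_\pm$, let $\nabla$ be the tangential part of $\partial$, and let $\Gamma={\rm diag}(1,1,-1,-1)$. Define $g(\sigma)$ by
$$g'=(Z'\wedge Z+\nabla_\sigma e_+\wedge e_+)\,g,\qquad g^{-1}(e_+\wedge Z)g=\tfrac i2\Gamma .\tag{3.2}$$
The first equation keeps $g^{-1}Z$ and $g^{-1}e_+$ constant, so the second need only be imposed at $\sigma=0$. The matrix $g(0)^{-1}g(2\pi)$ lies in $Spin(4)$, so it is unitary and commutes with $\Gamma$. In this frame (3.1) becomes
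$$\Psi'=\big(-\tfrac i4zh_+\Gamma+V\big)\Psi,\qquad \|V\|_{L^2}\le C\quad\text{for }|z|\ge1 .\tag{3.3}$$
Exchanging $+$ with $-$ gives the analogous form for $|z|\le1$. Every argument below for $z\to\infty$ therefore applies also to $z\to0$. By Gronwall's inequality, the transport over a period is bounded uniformly for real $z$.

In $AdS_5$ we take $\Gamma$ to be the invariant Hermitian form of $SU(2,2)$. Each $j_\pm$ is conjugate in this group to $\frac i2h_\pm\Gamma$. Hence the matrices $-i\Gamma j_\pm$ are positive definite.

### 3.2. Spectrum of a circular string

Let $N=2$ or $3$. Write $\partial_\pm Z^\circ=A_\pm Z^\circ$, where $A_+$ and $A_-$ rotate the $j$-th plane at the rates $a_j$ and $\Lambda/a_j$. Let $T$ multiply $Z_0=Z^\circ(0,0)$ by $z$ and fix $Z_0^\perp$. In the rotating frame the flat connection is $\partial_\pm+B_\pm$, where, in the vector representation,
$$B_+=TA_+T,\qquad B_-=T^{-1}A_-T^{-1}.\tag{3.4}$$
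Thus $\Omega^\circ=\pm\exp[-\pi(B_+-B_-)]$, with a fixed sign in the spinor representation.

On the span of the $N$ planes, $B_+B_-=-\Lambda$. The joint eigenvalues there are therefore $\pm i(\mu_j,\Lambda/\mu_j)$. The rank-one determinant formula gives
$$\det(TA_+T-i\mu)=\det(A_+-i\mu)\big[z^2+i\mu(z^2-1)\big(Z_0,(A_+-i\mu)^{-1}Z_0\big)\big].\tag{3.5}$$
So the numbers $u_j=\mu_j^2$ are the roots of
$$\chi(u)=\prod_l(u-a_l^2)-(z^2-1)\varphi(u),\qquad \varphi(u)=\sum_jc_ja_j^2\prod_{l\ne j}(u-a_l^2).\tag{3.6}$$
These roots have the following properties.

1. Since $\varphi(a_j^2)\ne0$, a given $u$ is a root for at most one value of $z^2$. That value is real if $u$ is real.
2. We have $\chi(0)=z^2\prod(-a_l^2)\ne0$. By (2.5), one root behaves as $h_+^2z^2$ when $z\to\infty$, and one behaves as $\Lambda^2z^2/h_-^2$ when $z\to0$. In each limit the other roots have finite non-zero limits.
3. For imaginary $z$, one root is negative and the others are positive. This holds because $B_+$ is then an invertible element of $so(2N-1,1)$.
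4. For real $z$ there is no negative root. Indeed, by 2 and 3 every negative $u$ already occurs for some $z^2<0$.

Put $k_j=k(\mu_j)$, with $k_3=0$ if $N=2$. The spinor eigenvalues of $\Omega^\circ$ are
$$\varepsilon_A=\pm e^{-2\pi ip_A},\qquad p_0=K\equiv\tfrac12(k_1+k_2+k_3),\qquad p_j=k_j-K\quad(j=1,2,3).\tag{3.7}$$
The signs of the $\mu_j$ are fixed up to reversing two of them, and are arbitrary if $N=2$. The spinor eigenvalues of $B_\pm$ are $i\lambda_A^\pm$, where $\lambda_A^+$ and $\lambda_A^-$ are the same combinations of the $\mu_j$ and of the $\Lambda/\mu_j$. By property 2,
$$\lambda_A^\pm=O(1+|z|^{\pm1}).\tag{3.8}$$

The differences $p_A-p_B$ have the form $\pm k_i\pm k_j$ with $i\ne j$, and none of them is constant. To see this, note that $z^2$ is a rational function of $u$ with a simple zero. The curve $\chi=0$ is therefore irreducible, and any root can be continued into the one that is unbounded at infinity. Thus $\Delta(z)=\prod_{A<B}(\varepsilon_A-\varepsilon_B)^2$ does not vanish identically.

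### 3.3. Coinciding eigenvalues

At a zero $z_0$ of $\Delta$ we have
$$k(\mu)-k(\mu')=n\in\mathbb Z,$$
where $u=\mu^2$ and $u'=\mu'^2$ are two roots of $\chi$, counted with multiplicity. For $N=2$ there is also the possibility $k(\mu)=n$. We call a coincidence *trivial* if $\mu=\mu'$.

Suppose $\mu\neq\mu'$ and put $\omega=w(\mu)-w(\mu')$. Then
$$\omega+n=\mu-\mu',\qquad \omega-n=-\frac{\Lambda(\mu-\mu')}{\mu\mu'},\qquad b_l=a_l(\omega-n)+\frac\Lambda{a_l}(\omega+n).\tag{3.9}$$
These relations give
$$(\omega^2-n^2)^2-b_l^2=-\frac{(\omega-n)^2}{a_l^2}(u-a_l^2)(u'-a_l^2).$$
Hence $P_n(\omega)$ is proportional to
$$\sum_jc_ja_j^2\prod_{l\ne j}(u-a_l^2)(u'-a_l^2)=\frac{\chi(u)\varphi(u')-\varphi(u)\chi(u')}{u-u'}=0 .\tag{3.10}$$
At a double root the quotient is read as a limit. So $\omega$ is a characteristic frequency.

If $\omega$ is real, (3.9) shows that $\mu-\mu'$ and $\mu\mu'$ are real. Then either $\mu$ and $\mu'$ are both real, or $u'=\bar u$. In both cases $z_0^2$ is real, by property 1. In the case $k(\mu)=n$, the frequency $\omega=w(\mu)$ satisfies $\omega^2=n^2+\Lambda$, and $\mu=\omega+n$. We have shown:

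**(∗)** *If all frequencies are real, then at every non-trivial coincidence $z_0^2$ is real, and so is $\mu-\mu'$ (respectively $\mu$).*

## 4. Reconstruction of the string from its spectrum

We now prove the uniqueness theorem.

**(U)** *Let $Z^\circ$ be a solution (2.4) with $h^\circ_\pm>0$ and only real frequencies. Let $\Phi\in H^2\times H^1$ have $h_\pm=h^\circ_\pm$. If $\Omega(z)$ and $\Omega^\circ(z)$ have the same characteristic polynomial for all $z$, then $\Phi=g\Phi^\circ$ for an isometry $g$.*

First let $N=2$ or $3$. Where $\Delta\ne0$, we have $\Omega=S\Omega^\circ S^{-1}$ with $S\in SL(4,\mathbb C)$. Define
$$\xi_\pm=SB_\pm S^{-1}=\sum_Ai\lambda^\pm_A\Pi_A,\qquad \Pi_A=\prod_{B\ne A}\frac{\Omega-\varepsilon_B}{\varepsilon_A-\varepsilon_B}.\tag{4.1}$$
These matrices do not depend on the choice of $S$. They are single-valued and meromorphic for $z\neq0$. As functions of the base point they are periodic and satisfy
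$$\xi_\pm'+[L,\xi_\pm]=0.\tag{4.2}$$
We shall show that $\xi_\pm$ has no poles and is linear in $z^{\pm1}$.

### 4.1. Real axis

On $S^5$ the matrix $\Omega$ is unitary for real $z$, so $\|\Pi_A\|=1$.

In $AdS_5$, suppose that $p_A$ is real, and let $\Psi$ be the corresponding Floquet solution of (3.1). The left eigenvector is $\Psi^\dagger\Gamma$, and first-order perturbation theory gives
$$2\pi\,\frac{dp_A}{dz}\,\Psi^\dagger\Gamma\Psi=\frac12\oint\Psi^\dagger(-i\Gamma)(j_++z^{-2}j_-)\Psi\,d\sigma\ \ge\ c\,(1+z^{-2})|\Psi|^2,\qquad c>0 .$$
The inequality uses the positivity and the uniform bound on the transport from section 3.1. Since $\Pi_A=\Psi\Psi^\dagger\Gamma/(\Psi^\dagger\Gamma\Psi)$, we obtain
$$\|\Pi_A\|\le C\,\frac{|dp_A/dz|}{1+z^{-2}}.\tag{4.3}$$

By property 4, either all $p_A$ are real, or we may take $\mu_2=\bar\mu_1$ non-real. In the second case $p_0$ and $p_3$ are real, so (4.3) controls $\Pi_1+\Pi_2=1-\Pi_0-\Pi_3$. We then use
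$$\lambda_1\Pi_1+\lambda_2\Pi_2=\Big[\lambda_1+\frac{\lambda_2-\lambda_1}{\varepsilon_2-\varepsilon_1}(\Omega-\varepsilon_1)\Big](\Pi_1+\Pi_2).\tag{4.4}$$
Here ${\rm Im}\,k_1=\frac12(1+\Lambda/|\mu_1|^2)\,{\rm Im}\,\mu_1$ with $\Lambda>0$. The quotient in (4.4) is therefore bounded, because
$$|\lambda^\pm_2-\lambda^\pm_1|\le4|{\rm Im}\,k_1|,\qquad|\varepsilon_2-\varepsilon_1|=2\sinh(2\pi|{\rm Im}\,k_1|).$$
In all cases, then,
$$\|\xi_\pm\|\le C(1+|z|^{\pm1})\Big(1+\max_A\frac{|dp_A/dz|}{1+z^{-2}}\Big).\tag{4.5}$$

The $p_A$ are algebraic functions, finite for $z\neq0,\infty$. Their Puiseux expansions give $dp_A/dz=o(|z-z_0|^{-1})$ near any $z_0\ne0$. So $\xi_\pm$ has no real poles. Since $p_A=O(|z|+|z|^{-1})$, the last factor in (4.5) is bounded near $0$ and $\infty$. Thus $\xi_\pm=O(1+|z|^{\pm1})$ on the real axis.

### 4.2. Imaginary axis

By property 3 we may take $\mu_1$ imaginary and the other $\mu_j$ real. Then $(\varepsilon_0,\varepsilon_1)$ and $(\varepsilon_2,\varepsilon_3)$ are complex conjugate pairs. A coincidence between the two pairs would involve $\mu_1$, and is excluded by (∗). So $\Pi=\Pi_0+\Pi_1$ is regular on this axis.

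Choose a Hermitian norm for which $\mathcal C$ is antiunitary. The eigenvectors within a pair are $\Psi$ and $\mathcal C\Psi$, and these are orthogonal because $\mathcal C^2=-1$. Therefore $\|\Pi_A\|\le1+\|\Pi\|$, and there are no imaginary poles.

It remains to bound $\Pi$ for $z=iy$ with $y\to+\infty$; negative $y$ is treated in the same way. In the frame (3.3) put $s=\Psi^\dagger\Gamma\Psi/|\Psi|^2$. Then
$$s'\ge\tfrac12yh_+(1-s^2)-4\|V\|.$$
On an interval of length $\ell$ where $|s|\le\frac34$, the function $s$ increases by at least $cy\ell-C\sqrt\ell$. For large $y$ this is always greater than $-\frac14$, and it exceeds $2$ when $\ell=2\pi$. So $\Omega$ maps the cone $s\ge0$ into $s\ge\frac12$. Likewise $\Omega^{-1}$ maps $s\le0$ into $s\le-\frac12$.

For large $y$ one pair of eigenvalues is expanding and the other is contracting. The iterates of a generic two-plane in $s>0$ converge to the expanding subspace, which therefore lies in $s\ge\frac12$. Similarly, the contracting subspace lies in $s\le-\frac12$. The angle between them is bounded below, so $\Pi$ is bounded. Hence $\xi_\pm=O(1+|z|^{\pm1})$ on the imaginary axis too.

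### 4.3. Complex plane

If $z_0^2$ is not real, (∗) allows only trivial coincidences. Two or three roots of $\chi$ then merge, at a value which is non-real by property 1. Choose signs so that the corresponding $\mu_j$ merge as well. The eigenvalues that coincide are
$$\varepsilon_j=\pm e^{2\pi iK}e^{-2\pi ik(\mu_j)}$$
for these $j$.

Since $\mu^2$ is not real, $dk/d\mu=\frac12(1+\Lambda/\mu^2)\ne0$. Each of these $\mu_j$ is thus the same holomorphic function of $e^{-2\pi iK}\varepsilon_j$. On the corresponding invariant subspace, $\xi_\pm$ is a fixed holomorphic function of $e^{-2\pi iK}\Omega$ plus a bounded scalar. So $z_0$ is not a pole.

Thus $\xi_\pm$ is holomorphic for all $z\ne0$. Both $\Delta$ and $\Delta\xi_\pm$ are bounded by $\exp C(|z|+|z|^{-1})$. By the minimum modulus theorem, their holomorphic quotient has order at most one at $0$ and at $\infty$. The Phragmén–Lindelöf theorem applies in a quadrant to functions of order less than two. It extends our bounds from the axes to the whole plane, and we conclude that
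$$\xi_\pm=\alpha_\pm(\sigma)+z^{\pm1}\beta_\pm(\sigma).\tag{4.6}$$

### 4.4. Identification of the solution

Pass to the vector representation. For generic $z$, the matrix $B_\pm$ is a polynomial in $\Omega^\circ$, and $\xi_\pm$ is the same polynomial in $\Omega$. This polynomial can be chosen the same for $z$ and $-z$, and real for real $z$. So $\alpha_\pm$ and $\beta_\pm$ are real, and $\xi_\pm(-z)=R\,\xi_\pm(z)R$. It follows that
$$\alpha_\pm Z=0,\qquad\beta_\pm=v_\pm\wedge Z,\qquad v_\pm\perp Z .$$

The $z^2$ term of (4.2) is $[j_+,\beta_+]=0$, so $v_+$ is parallel to $\partial_+Z$. The $z^2$ term of ${\rm tr}\,\xi_+^2={\rm tr}\,B_+^2$ gives $(v_+,v_+)=h_+^2$. Thus $\beta_+=\eta j_+$ with $\eta=\pm1$.

To fix the sign, return to the spinor frame (3.3), where $\xi_+(iy)=-\frac12\eta yh_+\Gamma+O(1)$. Since $\Omega=\pm\exp[-\pi(\xi_+-\xi_-)]$, the eigenvalues of $\xi_+$ on the expanding subspace are $-\frac12yh_++O(1)$. This subspace lies in $s\ge\frac12$, so $\eta=1$. In the same way $\beta_-=j_-$.

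Now put $\tilde A_\pm=\xi_\pm(1)$. These matrices commute. They are constant in $\sigma$, because $L=0$ at $z=1$. We have found
$$\partial_\pm Z=\tilde A_\pm Z,\qquad \xi_+=T\tilde A_+T,\tag{4.7}$$
with $T$ now built from $Z$. By continuity at $z=1$, the pair $\tilde A_\pm$ has the same joint eigenvalues as $A_\pm$. Applying (3.5) to $\xi_+$ and to $B_+$ gives
$$\big(Z,(\tilde A_+-i\mu)^{-1}Z\big)=\big(Z_0,(A_+-i\mu)^{-1}Z_0\big).$$
So the component of $Z$ in the plane that $\tilde A_+$ rotates at the rate $a_j$ has squared norm $c_j$. If $N=2$, the remainder of $Z$ has zero norm and lies in a definite subspace, so it vanishes. Integrating $Z'=\frac12(\tilde A_+-\tilde A_-)Z$ now gives the data of (2.4), up to an isometry.

### 4.5. The case $N=1$

Here real frequencies require $\Lambda>0$, and $j^\circ_\pm=\frac i2h_\pm\Gamma$. Near $z=1$,
$$\Omega=1-(z-1)\mathcal J+\dots,\qquad \mathcal J=\tfrac12\oint(j_++j_-)\,d\sigma .$$
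So $\mathcal J$ has the same eigenvalues as $\mathcal J^\circ=\frac{i\pi}2(h_++h_-)\Gamma$.

On $S^5$ this means that the integral saturates the triangle inequality for the Hilbert–Schmidt norm. Hence $j_+/h_+$ and $j_-/h_-$ equal the same constant matrix.

In $AdS_5$ the matrix $-i\Gamma\mathcal J$ is positive, so an $SU(2,2)$ transformation brings $\mathcal J$ to $\mathcal J^\circ$. Each matrix $H_\pm=-2i\Gamma j_\pm/h_\pm$ is positive with determinant one. So ${\rm tr}\,H_\pm\ge4$, with equality only for $H_\pm=1$. The value of ${\rm tr}(-i\Gamma\mathcal J)$ forces equality everywhere.

In both geometries $\partial_\pm Z=j_\pm Z$ then reproduces (2.4). This completes the proof of (U).

## 5. Nonlinear stability

### 5.1. A priori bound

The equation of motion gives $\nabla_-e_+=0$ and $\nabla_+\partial_-Z=0$. The constant curvature of the target then implies
$$\nabla_-\nabla_+e_+=h_+\big[\partial_-Z-e_+(e_+,\partial_-Z)\big].$$
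Taking the product with $\nabla_+e_+=2\nabla_\sigma e_+$, we find
$$\partial_-\frac{(\nabla_+e_+,\nabla_+e_+)}{2h_+}=\partial_+\frac{\Lambda}{h_+}.$$
This equation and its mirror image give the conserved charges
$$Q_\pm=\oint\frac{d\sigma}{h_\pm}\big[2(\nabla_\sigma e_\pm,\nabla_\sigma e_\pm)-\Lambda\big].\tag{5.1}$$

Take initial data near $\Phi^\circ$. The functions $h_\pm$ are only translated in time, so they stay $H^1$-close to the positive constants $h^\circ_\pm$.

On $S^5$ we have $|\Lambda|\le h_+h_-$. So (5.1) bounds $\nabla_\sigma e_\pm$ in $L^2$, and hence bounds $\Phi$ in $H^2\times H^1$.

In $AdS_5$ both terms of (5.1) are non-positive, so each is bounded separately. Write $\Lambda=h_+h_-\cosh\theta$. In the intrinsic norm, $|\theta'|\le|\nabla_\sigma e_+|+|\nabla_\sigma e_-|$. Together with the bound on $\oint\Lambda\,d\sigma$, this bounds $\theta$ uniformly. The matrix $g^{-1}g'$ in (3.2) is then bounded in $L^2$. After the isometry that sets $g(0)=1$, the frame is bounded in $H^1$, and $\Phi$ is bounded in $H^2\times H^1$.

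In both factors the solution is thus bounded modulo isometries, uniformly in $\tau$. In particular, it exists for all $\tau$.

### 5.2. Real frequencies

Suppose (B) fails in one factor. Then there are data $\Phi_n(0)\to\Phi^\circ$ and times $\tau_n$ with $d(\Phi_n(\tau_n))\ge\epsilon$. By section 5.1 we can choose isometries $g_n$ in the identity component, and a subsequence, such that $g_n\Phi_n(\tau_n)$ converges to some $\Phi$. The convergence is weak in $H^2\times H^1$ and strong in $C^1\times C^0$.

The monodromy is continuous under uniform convergence of $j_\pm$, and its spectrum is conserved. So $\Phi$ has the same spectrum as $\Phi^\circ$. It also has $h_\pm=h^\circ_\pm$. By (U), $\Phi=g\Phi^\circ$, and therefore
$$Q_\pm(g_n\Phi_n(\tau_n))=Q_\pm(\Phi_n(0))\ \longrightarrow\ Q_\pm(\Phi^\circ)=Q_\pm(\Phi).$$

The fields $Z$, $e_\pm$, $h_\pm$ and $\Lambda$ converge uniformly, and the product is definite on vectors orthogonal to $Z$ and $e_\pm$. So the $L^2$ norms of $\nabla_\sigma e_\pm$ converge to those of their weak limits, which makes the convergence strong. Since $h_\pm$ also converges in $H^1$, we get $g_n\Phi_n(\tau_n)\to g\Phi^\circ$ in $H^2\times H^1$. This contradicts $d\ge\epsilon$ and proves (B).

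### 5.3. A non-real frequency

For (A) we need neither $\nu\neq0$ nor $h_\pm>0$. In the rotating frame, and in local coordinates near $Z_0$, equation (2.1) is autonomous. Its time-one map is smooth near the origin of $H^2\times H^1$.

For a linearized perturbation $\zeta$, the fields $\zeta_\pm=\nabla_\pm\zeta$ obey constant-coefficient equations $\nabla_\mp\zeta_\pm=M_\pm\zeta$. The connection matrices in $\nabla_\mp$ have imaginary eigenvalues. On $S^5$ this is because they are antisymmetric. In $AdS_5$ it is because they are Lorentz generators that annihilate the non-zero causal vectors $\partial_\pm Y^\circ$.

The embedding $H^2\subset H^1$ is compact. By Duhamel's formula, the linearized time-one map is therefore a compact perturbation of free transport, and its essential spectrum lies on the unit circle. A non-real frequency gives an eigenvalue outside this circle. So some circle of radius greater than one avoids the spectrum and has an eigenvalue outside it.

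For a smooth map with such a spectral gap, the strong unstable manifold theorem [14] provides a non-constant backward orbit that converges to the fixed point. We thus obtain a solution $\Phi(\tau)$, different from the circular one, which approaches it as $\tau\to-\infty$.

The functions $h_\pm^2$ of this solution are translated in time and tend to the unperturbed constants. They must therefore equal those constants. So the Virasoro constraints hold with the other factor left unperturbed.

Finally, $d(\Phi(0))>0$. Otherwise $g_n\Phi(0)\to\Phi^\circ$ for some $g_n$. These isometries are bounded; in $AdS_5$ this follows because $Y$ and $\dot Y$ span a positive plane. The solution would then be $gZ^\circ$, which is quasi-periodic in the rotating frame and cannot converge unless it is constant. So the data at $\tau=-\tau_0$ are arbitrarily close to the circular string for large $\tau_0$, and they reach a fixed distance from it at $\tau=0$. This proves (A).

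## 6. Stability regions

### 6.1. Strings with equal spins

The five-charge solution of [1] has $\kappa^2=\nu^2+2\sinh^2\rho_0+2\sin^2\gamma_0$. A $U(2)$ rotation brings each factor to the form (2.4), with
$$m_j=(0,m,-m),\qquad c_j=\Big(1-q,\ \frac q2,\ \frac q2\Big),\qquad m=1.\tag{6.1}$$
Here $q=\sin^2\gamma_0$ on $S^5$ and $q=-\sinh^2\rho_0$ in $AdS_5$.

For $\Lambda>0$, Appendix A shows that the frequencies are real exactly under the conditions (1.1). If $q=0$, the factor has $N=1$ and real frequencies. If $q=1$, there is the growing $n=1$ mode found in [1]. Statements (A) and (B) therefore prove (C) for $\nu>0$.

For $\nu=0$ and $\gamma_0\ne0$ we still have $h_\pm>0$, so the $AdS_5$ factor is covered by the same proof. Only the sphere needs a separate argument.

### 6.2. The $S^5$ solution with $\nu=0$

Here $0<q<1$ and
$$X_{1,2}=\sqrt{q/2}\;e^{i(\tau\pm\sigma)},\qquad X_3=\sqrt{1-q},\qquad h_\pm^2=2q .$$
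Formula (2.6) still applies and gives
$$P_n=(\omega^2-n^2)^2\big[(\omega^2-n^2)^2-4(2-q)(\omega^2+n^2)+16(1-q)\big].\tag{6.2}$$
The roots of the bracket are $\omega^2=n^2+2(2-q)\pm2\sqrt{2(2-q)n^2+q^2}$, with product $(n^2-4)(n^2-4+4q)$. So the frequencies are real exactly for $q\le\frac34$, as in [1].

It suffices to prove (U) in this range. Now $B_+B_-=0$, and (3.5) gives
$$p_A=\tfrac12(\lambda_A^+-\lambda_A^-),\qquad\lambda^+_A=\pm k_1,\qquad \lambda^-_A=\pm k_2,\qquad k_{1,2}^2=1+\tfrac q2(z^{\pm2}-1),$$
where the signs of $\lambda_A^+$ and $\lambda_A^-$ are independent. We check that $\xi_\pm$ has no poles.

*Off the axes.* If $k_1$ or $k_2$ is an integer, then $z^2$ is real. If $k_1\pm k_2=n$, eliminating $z$ shows that $\omega=k_1\mp k_2$ is a root of the bracket in (6.2). Then $k_1$ is real, and again $z^2$ is real. So there are no coincidences off the axes.

*Real axis.* Here $\Omega$ is unitary.

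*Imaginary axis.* Both $k_i^2$ are less than $1$, and at most one of them is non-positive. There are three cases.

- If one $k_i^2$ is negative, the two conjugate pairs of eigenvalues have different moduli.
- If both are positive, the exponents of the two pairs differ by $\pm k_1$ or $\pm k_2$, which are not integers.
- If $k_1=0$, the eigenvalues merge in twos, with differences proportional to $\sin\pi k_1$. The corresponding differences of $\lambda^\pm_A$ are $O(k_1)$. The case $k_2=0$ is the same.

Section 4.2 excludes a pole in the first two cases, and (4.4) excludes it in the third.

The growth estimates and the derivation of (4.7) are unchanged. The matrices $\tilde A_\pm$ have spectrum $\{\pm2i,0,0,0,0\}$ and zero product, so they rotate two orthogonal planes. By (3.5), $X$ has squared norm $q/2$ in each plane. This proves (U), and section 5.2 completes the proof of (C).

### 6.3. Higher winding numbers

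Appendix A and statement (B) give further nonlinearly stable strings, all with $\nu^2>0$.

- The $AdS_5$ factor (6.1) with any winding $m\ge1$ is stable exactly for $\cosh\rho_0\le1+\frac1{2m}$.
- The $(S,J)$ string of [3] is stable for all spins and windings.
- For each $m$ and $\nu$, the $S^5$ string (6.1) is stable for sufficiently small $q$.

In the last case $E=J+2J'\sqrt{1+\lambda m^2/J^2}+O(J'^2)$. For $m\ge2$ this exceeds the energy of the $m=1$ string with the same charges. These strings are therefore stable for all time although they are not ground states.

## 7. Concluding remarks

For circular strings with $\nu^2\ne0$, the algebraic conditions of section 2.3 decide the full classical stability problem. Our norm controls first derivatives uniformly. The conformal factor $\frac12(\Lambda[Y]-\Lambda[X])$ of the induced metric therefore stays close to its constant value, and small perturbations of a stable extended string never form cusps.

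Two limitations remain. First, the compactness argument gives no explicit dependence of $\delta$ on $\epsilon$. Second, for $\nu=0$ we have proved stability only when the $S^5$ part is that of section 6.2. In particular, for the two-spin $AdS_5$ string at rest on $S^5$ we have proved instability for $\kappa^2>\frac52$, but not stability for $\kappa^2\le\frac52$. There $h_\pm=0$, and the charges (5.1) are not defined. The same string with an arbitrarily small angular momentum $J$ is covered by (C).

## Appendix A. Reality of the frequencies

Consider (6.1) with any $m\ge1$, and assume $\Lambda>0$, $q<1$ and $h^2=\Lambda+2qm^2>0$. Put $x=\omega^2$, $w^2=\Lambda+m^2$ and
$$F_0=(x-n^2)^2-4\Lambda x,\qquad F_\pm=(x-n^2)^2-4(w\omega\mp mn)^2,\qquad F=\tfrac12(F_++F_-).$$
Then $F=F_0-4m^2(x+n^2)$ and $F_+F_-=F^2-64w^2m^2n^2x$. The polynomial (2.6) is the monic quartic
$$P(x)=(1-q)F_+F_-+qF_0F .$$
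We need all its roots to be non-negative.

For $n=0$ the roots are $0$, $0$, $4w^2$ and $4(w^2-qm^2)$, so the condition holds. For $n\geq1$, let $y_\pm=(\sqrt{n^2+\Lambda}\pm\sqrt\Lambda)^2$ be the zeros of $F_0$. They satisfy $0<y_-<n^2<y_+$. Substitution gives
$$P(0)=n^4(n^2-4m^2)\big(n^2-4m^2(1-q)\big),$$
$$P(n^2)=16n^4\Lambda h^2>0,\qquad P(y_\pm)=64(1-q)\Lambda m^2(m^2-n^2)\,y_\pm .$$
If $n\ge m$, then $P(y_\pm)\le0$. So there is a root in $[y_-,n^2)$, and there are two roots above $n^2$, counted with multiplicity. The fourth root has the sign of $P(0)$. Thus for $n\ge m$ the frequencies are real exactly when $P(0)\ge0$.

### A.1. $AdS_5$ case

Here $q<0$. For $0<n<m$ we have $P(0)>0$. Put $G(t)=\sqrt{t^2+\Lambda}$ and $\omega_*=G(m+n)-G(m)$. The function $G$ is strictly convex with slope below one, so $y_-<\omega_*^2<n^2$.

At $\omega_*$ we have $F_+=0$, $F_-<0$ and $F_0<0$, so $P=\frac q2F_0F_-<0$. Also $P<0$ at the largest zero of $F$, which exceeds $n^2$. Together with $P(0)>0$ and $P(n^2)>0$, this gives four positive roots.

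The only condition is therefore that no integer $n$ lies strictly between $2m$ and $2m\cosh\rho_0$. This is $\cosh\rho_0\le1+\frac1{2m}$.

### A.2. $S^5$ case

For $m=1$ we have $P(0)\ge0$ for all $n\ge2$, while $P(0)=3(3-4q)$ for $n=1$. The condition is thus $q\le\frac34$ for every $\nu>0$. It was obtained at large $\nu$ in [2].

For general $m$, the modes with $n\ge m$ have real frequencies if $2m\sqrt{1-q}\ge2m-1$. For $0<n<m$ and $q=0$, the four roots $[w\pm G(m\pm n)]^2$ are positive and distinct. They remain so for small $q$.

### A.3. The $(S,J)$ string

The sphere factor has $N=1$ and $\nu^2>0$, so its frequencies are real. In $AdS_5$, with $w^2=\kappa^2+m^2$,
$$P_n=(\omega^2-n^2)^2-4\cosh^2\!\rho_0\,(w\omega-mn)^2+4\sinh^2\!\rho_0\,\kappa^2\omega^2 .$$
For $n\neq0$ we have $P_n(\pm n)=-4n^2(w\mp m)^2h_\pm^2/\kappa^2<0$, while $P_n>0$ at the intermediate point $\omega=mn/w$. So there are four real roots, in agreement with the linear stability reported in [3]. For $n=0$ the roots are real by inspection.
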